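\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{EP1}{Theorem EP1}
\newtheorem*{EP2}{Theorem EP2}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Criteria for the compact support property]{Necessary and sufficient conditions for the compact support property of superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact support property for the measure-valued process associated with $u_t=Lu+\beta u-\alpha u^p$, $p\in(1,2]$. For general coefficients, the property fails if and only if the underlying diffusion can be made to explode by a change of measure of finite cost. This follows from an exact formula for the probability that the support stays bounded. We turn the criterion into a geometric test for non-symmetric coefficients, under a regularity condition whose exponent is optimal, and into a test of Feller type for arbitrary radial coefficients. In particular, super-Brownian motion with $\alpha(x)=e^{-\Lambda(|x|)}$, $\Lambda$ nondecreasing, has the compact support property if and only if $\int^\infty r\,dr/\Lambda(r)=\infty$. The corresponding test for the class of diffusions studied by Engl\"ander and Pinsky closes the gap in their theorem.
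\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This article determines when the support of a superdiffusion can reach infinity in finite time. Engl\"ander and Pinsky \cite{EP06} showed that this happens if the branching coefficient $\alpha$ decays quickly enough relative to the speed of the motion, and that it does not happen if $\alpha$ decays slowly enough. We replace these two one-sided conditions by necessary and sufficient ones.

Our setting is that of \cite{EP06}. Let
\[
L=\frac12\sum_{i,j=1}^d a_{ij}\frac{\partial^2}{\partial x_i\partial x_j}+\sum_{i=1}^d b_i\frac{\partial}{\partial x_i}\quad\text{on }\R^d,
\]
with $a(x)$ symmetric and positive definite. Throughout, $a,b,\alpha,\beta$ are locally H\"older continuous, $\alpha>0$, $\beta$ is bounded from above, and $p\in(1,2]$. We write $Y(t)$ for the $L$-diffusion, $\cP_x$ for its law, $\tau_n$ for its exit time from $B_n=\{|x|<n\}$, and $\zeta=\lim_n\tau_n$ for its lifetime. The superdiffusion $X(t)$, constructed in \cite{EP99}, is determined by $E_\mu e^{-\langle f,X(t)\rangle}=e^{-\langle u_f(\cdot,t),\mu\rangle}$, where $u_f$ is the minimal nonnegative solution of
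\begin{equation}\label{eq}
u_t=Lu+\beta u-\alpha u^p\ \text{ in }\R^d\times(0,\infty),\qquad u(\cdot,0)=f.
\end{equation}

\begin{definition}
The process $X$ has the \emph{compact support property} if $\bigcup_{s\le t}\operatorname{supp}X(s)$ is $P_\mu$-a.s.\ bounded for every $t$ and every compactly supported finite measure $\mu$.
\end{definition}

We rely on the following result; see \cite{EP99} and \cite[Theorem EP1 and the remarks after it]{EP06}.

\begin{EP1}
Equation \eqref{eq} with $f=0$ has a maximal nonnegative classical solution $U$, and for compactly supported $\mu$,
\[
P_\mu\Big(\bigcup_{s\le T}\operatorname{supp}X(s)\text{ is bounded}\Big)=e^{-\langle U(\cdot,T),\mu\rangle}.
\]
Thus the compact support property holds if and only if $U\equiv0$.
\end{EP1}

The result we improve is \cite[Theorem 1]{EP06}. It concerns operators with
\begin{equation}\label{model}
C_0^{-1}(1+|x|)^m|\xi|^2\le \xi\cdot a(x)\xi\le C_0(1+|x|)^m|\xi|^2,\qquad x,\xi\in\R^d.
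\end{equation}

\begin{EP2}
Assume \eqref{model} with $m\in[0,2]$, and let $b=0$. The compact support property holds if $\alpha(x)\ge C_1\exp(-C_2|x|^{2-m})$. It fails if $\alpha(x)\le C\exp(-|x|^{2-m+\epsilon})$ and $\beta(x)\ge-C(1+|x|)^{2-m+2\delta}$, where $\epsilon>0$ and $\delta<\epsilon$.
\end{EP2}

The Brownian case goes back to \cite{EP03} and Ren \cite{R04}. Recently Zhang and Zhou \cite{ZZ26} treated Brownian motion with general branching mechanisms. For the mechanism $\alpha(x)u^p$, their result is that the property holds if $\inf_{|x|\le r}\alpha(x)\ge e^{-Cr^2}$ along some sequence $r\to\infty$. None of these results decides the case $\alpha=\exp(-|x|^2\log|x|)$.

Our first theorem needs no further assumption on the coefficients. A law $Q$ on paths $\{Y(t),\,t<\zeta\}$ is called \emph{admissible from $x$} if $Q\ll\cP_x$ on $\cF_{\tau_n}$ for every $n$. Let $Z(t)$, $t<\zeta$, be its density process, and put
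\begin{equation}\label{cost}
W(t)=Z(t)\exp\Big(-\int_0^t\beta(Y(s))\,ds\Big),\qquad
A(t)=\int_0^t\alpha(Y(s))\,W(s)^{p-1}\,ds .
\end{equation}
We regard $A(\zeta)$ as the cost of the change of measure.

\begin{theorem}\label{general}
For all $x\in\R^d$ and $T>0$,
\begin{equation}\label{formula}
U(x,T)=\max_{Q}\,E_Q\Big[\big((p-1)A(\zeta)\big)^{-\frac1{p-1}};\ \zeta\le T\Big],
\end{equation}
where $Q$ ranges over the laws admissible from $x$. The compact support property fails if and only if, for some (equivalently, every) $x$, there is a law $Q$ admissible from $x$ with
\[
Q\big(\zeta<\infty,\ A(\zeta)<\infty\big)>0 .
\]
\end{theorem}

\begin{remark}
It is immediate that a bounded change of $\beta$ does not affect the property. Taking $Q=\cP_x$ shows that the property fails when $Y$ explodes and $\alpha,\beta$ are bounded. These are Theorems 2 and 3 of \cite{EP06}.

The idea behind Theorem \ref{general} is due to Le Gall \cite{LG94}. For Brownian motion and $p=2$, he related hitting probabilities to an energy minimization over measures on paths, and identified the minimizers as laws of diffusions. A different control representation of log-Laplace functionals was given by Schied \cite{S13}.
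\end{remark}

To make the criterion explicit we use the intrinsic metric, as is done in the linear uniqueness theory \cite{IM01}. Let $|\xi|_x=(\xi\cdot a(x)^{-1}\xi)^{1/2}$, let $\rho(x,y)$ be the corresponding Riemannian distance, and let $\rho(x)=\rho(0,x)$.

\begin{assumption}\label{A1}
There is $K\ge1$ such that, with $\ell(x)=[K(1+\rho(x))]^{-1}$,
\begin{enumerate}
\item $K^{-1}|\xi|_x\le|\xi|_y\le K|\xi|_x$ for all $\xi$ whenever $|y-x|_x\le\ell(x)$;
\item $|b(x)|_x\le 1/\ell(x)$ for all $x$.
\end{enumerate}
\end{assumption}

This holds under \eqref{model} for every $m\le2$ if $|b(x)|\le C(1+|x|)$. It also allows anisotropic $a$.

\begin{assumption}\label{A2}
The function $V=\log(e+1/\alpha)$ satisfies
\[
\frac1{V(y)}\le C\Big(\frac1{V(x)}+\rho(x,y)^2\Big),\qquad x,y\in\R^d .
\]
\end{assumption}

This holds if $V(y)\ge cV(x)$ whenever $\rho(x,y)\le1$. It also holds if $|a^{1/2}\nabla V|\le CV^{3/2}$. No symmetry or monotonicity is involved.

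\begin{theorem}\label{geometric}
Let Assumption \ref{A1} hold, and consider the following statements.
\begin{enumerate}
\item[(a)] The compact support property fails.
\item[(b)] There are points $x_1,x_2,\dots$ such that
\[
\alpha(x_j)\le e^{-j},\qquad \sum_j\rho(x_j,x_{j+1})^2<\infty,\qquad \rho(x_j,x_{j+1})=O(j^{-1/2}).
\]
\item[(c)] There are a curve $\gamma:[0,\infty)\to\R^d$, $1$-Lipschitz for $\rho$, and a positive, continuous, nondecreasing function $H$ such that $\alpha(\gamma(s))\le e^{-H(s)}$ for large $s$ and
\begin{equation}\label{tack}
\int^\infty\frac{s\,ds}{H(s)}<\infty .
\end{equation}
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. If Assumption \ref{A2} holds and $\beta\ge-C(1+\rho^2)$, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{theorem}

With radial monotone bounds, Assumption \ref{A2} is not needed, and we obtain the sharp form of Theorem EP2.

\begin{theorem}\label{test}
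Assume \eqref{model} with $m\le2$, and let $|b(x)|\le C_0(1+|x|)$. Let $\Lambda$ be positive, continuous and nondecreasing on $[0,\infty)$, and put
\[
\omega(r)=\int_0^r(1+t)^{-m/2}\,dt,\qquad \mathcal I=\int_1^\infty\frac{\omega(r)\,\omega'(r)}{\Lambda(r)}\,dr .
\]
\begin{enumerate}
\item If $\mathcal I=\infty$ and $\alpha(x)\ge e^{-\Lambda(|x|)}$ for large $|x|$, then the compact support property holds.
\item Suppose that $\mathcal I<\infty$, and that $\alpha(x)\le e^{-\Lambda(|x|)}$ and $\beta(x)\ge-\kappa(|x|)$ for large $|x|$, where $\kappa\ge0$ is nondecreasing and
\[
\omega(r)^2\kappa(2r)/\Lambda(r)^2\to0\quad\text{as }r\to\infty.
\]
Then the compact support property fails. The choice $\kappa=C(1+\omega^2)$ is always allowed.
\end{enumerate}
\end{theorem}

Thus, if $\log(1/\alpha(x))\asymp\Lambda(|x|)$ at infinity and $\beta(x)\ge-C(1+\omega(|x|)^2)$, the compact support property is equivalent to
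\[
\int^\infty\frac{r^{1-m}}{\Lambda(r)}\,dr=\infty\quad(m<2),\qquad\qquad
\int^\infty\frac{\log r}{r\Lambda(r)}\,dr=\infty\quad(m=2).
\]
For $\Lambda=r^{2-m}(\log r)^q$ with $m<2$, and for $\Lambda=(\log r)^2(\log\log r)^q$ with $m=2$, the property holds exactly when $q\le1$.

\begin{remark}
Theorem \ref{test} contains both halves of Theorem EP2. Part (1) also contains the result of \cite{ZZ26} quoted above, since for $m=0$ the condition $\liminf\Lambda(r)/r^2<\infty$ forces $\mathcal I=\infty$.

For $m=0$ the integral is that of T\"acklind's uniqueness theorem for the heat equation \cite{T36}, which together with a Keller--Osserman bound suggests part (1). T\"acklind's counterexamples change sign, so they do not give part (2).
\end{remark}

For radial coefficients there is a deterministic test with no growth, monotonicity or oscillation hypothesis.

\begin{theorem}\label{radial}
Let $L,\alpha,\beta$ be invariant under orthogonal transformations. Write $L=\frac{d}{d\mathfrak m}\frac{d}{dS}$ on radial functions, where $S$ and $\mathfrak m$ are the scale function and speed measure of $|Y|$. The compact support property fails if and only if, for some $r_0>0$, there is a positive $h\in C^2([r_0,\infty))$ with $(L+\beta)h\ge0$ and
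\begin{equation}\label{feller}
\int_{r_0}^\infty\big(h^2+\alpha h^{p+1}\big)(r)\Big(\int_r^\infty\frac{dS}{h^2}\Big)\,\mathfrak m(dr)<\infty .
\end{equation}
\end{theorem}

The tests in Theorems \ref{geometric} and \ref{test} do not involve $p$. The next result shows that the exponents in the two extra hypotheses of Theorem \ref{geometric} cannot be raised. Its second part also treats the endpoint $\delta=\epsilon$ of Theorem EP2, where $p$ does matter.

\begin{proposition}\label{sharp}
Let $L=\frac12\Delta$.
\begin{enumerate}
\item Let $d\ge2$, $\beta=0$ and $\theta\in(\frac12,1)$. There is a smooth $\alpha$ with $|\nabla V|\le CV^{1+\theta}$ for which {\rm(b)} and {\rm(c)} hold, although $X$ has the compact support property.
\item Let $\alpha=\exp(-|x|^{2+\epsilon})$ and $\beta=-\frac12k^2|x|^{2+2\epsilon}$, with $\epsilon,k>0$. The compact support property holds if and only if $(p-1)k>2+\epsilon$.
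\end{enumerate}
\end{proposition}

So for non-radial $\alpha$ that violate Assumption \ref{A2}, the test (b) can give the wrong answer. In that generality our only exact criterion is the variational one of Theorem \ref{general}.

Condition (b) has a simple heuristic reading. Moving a distance $w$ in time $w^2$ has probability of order one. Forcing $j$ such moves therefore makes $Z$ of size $e^{Cj}$, which is affordable if $\alpha$ is by then exponentially small in $j$. Infinity is reached in finite time if the squared lengths of the moves are summable.

Theorems \ref{general}--\ref{radial} and Proposition \ref{sharp} are proved in this order in the remaining sections. The letters $c,C$ denote positive constants which may change from line to line.

\section{Proof of Theorem \ref{general}}

We work on the space of continuous paths $[0,\zeta)\to\R^d$ that are unbounded if $\zeta<\infty$. This is the projective limit of the spaces of paths stopped at $\tau_n$, so consistent laws on the $\cF_{\tau_n}$ extend to it. The stopped martingale problems are well posed, so $\cP_x$ has the martingale representation property \cite[Ch.~V, \S4]{RY99}. Hence the density process $Z$ of an admissible $Q$ is continuous, and it is $Q$-a.s.\ positive on $[0,\zeta)$.

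We need two facts about $U$. First, extended by zero to $t\le0$, it solves the equation on $\R^d\times\R$. By maximality $U(x,t-h)\le U(x,t)$ for $h>0$, so $U$ is nondecreasing in $t$. If $U\not\equiv0$, the strong maximum principle gives $\{U>0\}=\R^d\times(t_0,\infty)$ for some $t_0\ge0$. Then $U(x,t+t_0)$ is a solution with zero initial data, so it is at most $U(x,t)$. Hence $U>0$ for all $t>0$.

Second, let $v_{n,k}$ solve the equation in $B_n\times(0,\infty)$ with zero initial data and lateral data $kt$. It is positive for $t>0$. For each $R$, a large multiple of $(R^2-|x|^2)^{-2/(p-1)}$ is a supersolution in $B_R$, and so bounds all $v_{n,k}$ with $n>R$. By Schauder estimates, every sequence $v_{n,k_n}$ with $n\to\infty$ has a subsequence converging to a solution of \eqref{eq} with $f=0$. Therefore
\begin{equation}\label{approx}
\limsup_{n\to\infty}\,\sup_k v_{n,k}\le U .
\end{equation}

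\medskip\noindent\emph{The lower bound on $U$.}
Let $Q$ be admissible from $x$, let $n>|x|$, and write $v=v_{n,k}$. For $t<T\wedge\tau_n$ put
\[
R(t)=v(Y(t),T-t)/W(t).
\]
By It\^o's formula, $v(Y(t),T-t)\exp\int_0^t(\beta-\alpha v^{p-1})\,ds$ is a local $\cP_x$-martingale. Its quotient by $Z$ is a local $Q$-martingale. Since $\alpha v^{p-1}R\,dt=R^p\,dA$, it follows that $R-\int R^p\,dA$ is a local $Q$-martingale.

The function
\[
\phi(r,z)=\big(r^{1-p}+(p-1)z\big)^{-\frac1{p-1}},\qquad r>0,\ z\ge0,
\]
satisfies $\phi_z=-\phi^p$ and $\phi_r=(\phi/r)^p$. Thus $\phi_z+r^p\phi_r=0$, and $\phi$ is concave in $r$ because $\phi/r$ is nonincreasing. So $\phi(R,A)$ is a nonnegative local $Q$-supermartingale on $[0,T\wedge\tau_n)$. On $\{\zeta\le T\}$ we have $\tau_n<T$, and Fatou's lemma gives
\[
v_{n,k}(x,T)\ge E_Q\Big[\phi\Big(\frac{k(T-\tau_n)}{W(\tau_n)},\,A(\zeta)\Big);\ \zeta\le T\Big].
\]
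Letting $k\to\infty$ and using \eqref{approx}, we see that $U(x,T)$ is at least the expectation in \eqref{formula}. In particular, \eqref{formula} holds if $U\equiv0$.

\medskip\noindent\emph{The maximizer.}
Suppose $U\not\equiv0$. Put $q(t)=\alpha(Y(t))U(Y(t),T-t)^{p-1}$ and
\begin{equation}\label{star}
Z(t)=\frac{U(Y(t),T-t)}{U(x,T)}\exp\int_0^t\big(\beta(Y(s))-q(s)\big)\,ds .
\end{equation}
Each $Z(\cdot\wedge\tau_n)$ is a bounded $\cP_x$-martingale, so $Z$ defines an admissible law $Q^*$. Since $Z(\tau_n)=0$ on $\{\tau_n\ge T\}$, we have $\zeta\le T$, $Q^*$-a.s. Moreover,
\begin{equation}\label{starcost}
(p-1)A(\zeta)=U(x,T)^{1-p}\int_0^\zeta(p-1)q(t)\,e^{-(p-1)\int_0^tq}\,dt\le U(x,T)^{1-p}.
\end{equation}
So $Q^*$ attains the maximum in \eqref{formula}. The last assertion of the theorem follows from \eqref{formula}, Theorem EP1 and the positivity of $U$. \qed

\section{Proof of Theorem \ref{geometric}}

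Write $\sigma=a^{1/2}$ and $\cE(x,r)=\{y:|y-x|_x\le r\}$. Assumption \ref{A1}(1) gives
\begin{equation}\label{lower}
\rho(x,y)\ge K^{-1}\min\big(|y-x|_x,\ell(x)\big)\quad\text{for all }x,y .
\end{equation}
For $y\in\cE(x,\ell(x))$ we also have
\begin{equation}\label{local}
\rho(x,y)\le K|y-x|_x\le1,\qquad \|\sigma(x)^{-1}\sigma(y)\|\le K,\qquad |b(y)|_x\le \frac{2K}{\ell(x)} .
\end{equation}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
We extract the points from a typical path under the law $Q^*$ of \eqref{star}, with $x=0$ and $T=1$. By Girsanov's theorem, for $t<\zeta$,
\[
dY=\sigma(Y)(dB+\vartheta\,dt)+b(Y)\,dt,\qquad \log Z(t)=\int_0^t\vartheta\cdot dB+\tfrac12I(t).
\]
Here $B$ is a $Q^*$-Brownian motion stopped at $\zeta$, $\vartheta(t)=\sigma\nabla\log U(Y(t),1-t)$, and $I(t)=\int_0^t|\vartheta|^2ds$.

Let $\nu_1=0$. Given $\nu_j$, put
\[
y_j=Y(\nu_j),\qquad r_j=\min\big(j^{-1/2},\ell(y_j)\big),
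\]
and let $\nu_{j+1}$ be the first $t>\nu_j$ at which either $I(t)-I(\nu_j)=1$ or $|Y(t)-y_j|_{y_j}=r_j$. The path is unbounded, so $\nu_j<\zeta$ for all $j$. We call $[\nu_j,\nu_{j+1}]$ the $j$th block. Let $t_j$ be its length, and let $D_j\le r_j$ be the maximum of $|Y(t)-y_j|_{y_j}$ over it. Note that $\sum t_j\le1$.

\smallskip\noindent\emph{Step 1: the displacements are square summable.}
Let $N$ be the stochastic integral with respect to $B$ whose integrand is $\sigma(y_j)^{-1}\sigma(Y(t))$ on the $j$th block, and zero outside the blocks. Let $M_j$ be the maximum of $|N(t)-N(\nu_j)|$ over the $j$th block. By \eqref{local} and the Cauchy--Schwarz inequality,
\[
D_j\le M_j+K\sqrt{t_j}+2Kt_j/r_j .
\]
If $t_j\le r_j^2$, then $t_j/r_j\le\sqrt{t_j}$. Otherwise $D_j\le r_j\le\sqrt{t_j}$. In both cases $D_j\le M_j+3K\sqrt{t_j}$.

The integrand of $N$ is bounded by $K$. Hence $E_{Q^*}\sum M_j^2\le4dK^2$ by Doob's inequality, and $N$ is a.s.\ H\"older continuous of order $1/3$. So almost surely, with a random constant $C$,
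\begin{equation}\label{D}
\sum_jD_j^2<\infty,\qquad D_j\le Ct_j^{1/3}.
\end{equation}

\smallskip\noindent\emph{Step 2: the density grows exponentially in $j$.}
By \eqref{local} and \eqref{D}, $\rho(y_j)\le K\sum_{i<j}D_i=o(\sqrt j)$. Hence $r_j=j^{-1/2}$ for large $j$. By \eqref{D} again, the sum of $1/j$ over the indices with $D_j=r_j$ is finite, so these indices have density zero. On every other block $I$ increases by exactly $1$, and on no block does it increase by more. Therefore $I(\nu_j)/j\to1$. In particular $\nu_j\uparrow\zeta$, because $I$ is finite on $[0,\zeta)$.

The strong law for continuous local martingales now gives $\log Z(t)/I(t)\to\frac12$ as $t\uparrow\zeta$. Since $\beta$ is bounded from above,
\begin{equation}\label{growth}
W(t)\ge e^{j/3}\quad\text{on the $j$th block, for all large }j .
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the points.}
Fix a path satisfying \eqref{starcost}, \eqref{D} and \eqref{growth}, with $\nu_j\uparrow\zeta$. Let $c_0=(p-1)/6$. Call $j$ \emph{good} if $\alpha(Y(t))\le e^{-c_0j}$ at some time in the $j$th block, and \emph{bad} otherwise. For large bad $j$, \eqref{growth} gives $A(\zeta)\ge t_je^{c_0j}$. Hence
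\begin{equation}\label{bad}
D_j\le Ce^{-c_0j/3}\quad\text{for bad }j .
\end{equation}

There are infinitely many good indices. Otherwise $\sum D_j<\infty$, so that $\inf_j\ell(y_j)>0$ and $\sup_{\nu_j\le t<\zeta}\rho(y_j,Y(t))\to0$. By \eqref{lower}, the path would then eventually stay in a single ellipsoid, whereas it is unbounded.

For each $j$, take the first good $i\ge j$. Let $z_j$ be the first point of the path in the $i$th block at which $\alpha\le e^{-c_0i}$. Then $\alpha(z_j)\le e^{-c_0j}$. If $j$ is bad, then $z_{j+1}=z_j$. If $j$ is good and $j'$ is the next good index, then \eqref{bad} gives
\[
\rho(z_j,z_{j+1})\le 2KD_j+Ce^{-c_0j/3}+KD_{j'} .
\]
These distances are square summable and $O(j^{-1/2})$. So (b) holds with $x_j=z_{nj}$, for any integer $n\ge1/c_0$.
\end{proof}

Given points as in (b), put
\[
d_j=\rho(x_j,x_{j+1})+1/j,\qquad s_j=\rho(x_1)+\sum_{i<j}d_i .
\]
Then $s_j\to\infty$, $\rho(x_j)\le s_j$ and $\sum d_j^2<\infty$. Hardy's inequality gives $\sum(s_{j+1}/j)^2<\infty$. Hence, if $H$ is nondecreasing and $H(s_j)\ge cj$ for $j\ge j_0$, then
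\begin{equation}\label{hardy}
\int_{s_{j_0}}^\infty\frac{s\,ds}{H(s)}\le\frac1c\sum_j d_j\,\frac{s_{j+1}}j<\infty .
\end{equation}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Take a $1$-Lipschitz curve $\gamma$ with $\gamma(s_j)=x_j$. We have $V(x_j)\ge j$ and $d_j^2=O(1/j)$. So Assumption \ref{A2} gives $V\ge cj$ on $\gamma([s_j,s_{j+1}])$. For some $c_1>0$ and all large $j$, we therefore have $\alpha\le e^{-2c_1j}$ on this arc. Let $H$ be piecewise linear with $H(s_j)=c_1j$, and apply \eqref{hardy}.
\end{proof}

For the remaining implication we prove a statement that will also be used in the next section.

\begin{lemma}\label{suff}
Let Assumption \ref{A1} hold. Let $\gamma$ be a $1$-Lipschitz curve, and let $H$ be positive, continuous and nondecreasing and satisfy \eqref{tack}. Let $\kappa\ge0$ be nondecreasing with $s^2\kappa(s)/H(s)^2\to0$. Suppose that for some $c_2>0$ and all large $s$,
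\[
\alpha(y)\le e^{-c_2H(s)}\ \text{ and }\ \beta(y)\ge-\kappa(s)\quad\text{whenever }\rho(y,\gamma(s))\le H(s)^{-1/2}.
\]
Then the compact support property fails.
\end{lemma}

\begin{proof}
We first record a one-step estimate. Let $3w\le\ell(x)$ and $x',y\in\cE(x,w)$. Then
\begin{equation}\label{step}
\cP_y\big(Y([0,w^2])\subset\cE(x,3w),\ Y(w^2)\in\cE(x',w/4)\big)\ge\theta_0,
\end{equation}
where $\theta_0\in(0,1)$ depends only on $K$ and $d$.

To see this, apply the map $z\mapsto\sigma(x)^{-1}(z-x)/w$ and divide time by $w^2$. In $B_3$, the new diffusion matrix has eigenvalues in $[K^{-2},K^2]$ and the new drift is bounded by $K$. The target contains a ball of radius $1/(4K)$ centered in $\overline{B_1}$. The support theorem \cite[Theorem I.8.5]{B98} bounds from below the probability of staying uniformly close to a given path, in terms of these bounds, the tolerance and the modulus of continuity of the path. Applied to a line segment, it gives \eqref{step}.

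Fix $\eta>0$ with $3\eta(p-1)\log(e/\theta_0)\le c_2$. For $k\ge k_0$, with $k_0$ large, let $s_k$ now denote the first point with $H(s_k)=4^k$. Then
\[
\sum_k4^{-k}s_k^2=\int_0^\infty2s\sum_{k:\,4^k>H(s)}4^{-k}\,ds\le\frac83\int_0^\infty\frac{s\,ds}{H(s)}<\infty .
\]
Put
\[
n_k=\lceil\eta4^k\rceil,\qquad w_k=\frac{Ks_{k+1}}{\eta4^k}.
\]
We have $w_{k+1}\ge w_k/4$ and $\sum n_kw_k^2<\infty$. Moreover, each of $2^kw_k$, $s_{k+1}w_k$ and $w_k^2\kappa(s_{k+1})$ tends to zero.

Cut each interval $[s_k,s_{k+1}]$ into $n_k$ equal pieces, and number all the pieces consecutively by $j=1,2,\dots$. Let $x_j$ be the image under $\gamma$ of the left endpoint of the $j$th piece. If that piece lies in $[s_k,s_{k+1}]$, then $\rho(x_j,x_{j+1})\le w_k/K$ and $\rho(x_j)\le\rho(\gamma(0))+s_{k+1}$. Using \eqref{lower} and \eqref{local}, we may take $k_0$ so large that
\[
j\le3\eta4^k,\qquad 3w_k\le\ell(x_j),\qquad x_{j+1}\in\cE(x_j,w_k),\qquad 3Kw_k\le2^{-k-1},
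\]
and
\begin{equation}\label{coef}
\alpha\le e^{-c_24^k},\quad\beta\ge-w_k^{-2}\quad\text{on }\cE(x_j,3w_k).
\end{equation}

Define $Q$ as follows. The path starts at $x_1$. In step $j$ it runs for time $w_k^2$ as the $L$-diffusion conditioned on the event in \eqref{step}, with $(x,x',w)=(x_j,x_{j+1},w_k)$. Since $w_{k+1}\ge w_k/4$, each step ends at a permissible starting point for the next.

By \eqref{coef} and the positivity of $\alpha$, the ellipsoids $\cE(x_j,3w_k)$ eventually leave every compact set. So each $\tau_n$ occurs within a deterministic number of steps. Hence $Q$ is admissible and $\zeta=\sum n_kw_k^2<\infty$. During step $j$ we have $Z\le\theta_0^{-j}$, and so $W\le(e/\theta_0)^j$ by \eqref{coef}. Our choice of $\eta$ gives $\alpha W^{p-1}\le1$. Thus $A(\zeta)\le\zeta<\infty$, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
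Since $\int_{s/2}^st\,dt/H(t)\ge3s^2/(8H(s))$, condition \eqref{tack} implies
\begin{equation}\label{super}
H(s)/s^2\to\infty .
\end{equation}
By Assumption \ref{A2}, for large $s$ we have $V(y)\ge cH(s)$ whenever $\rho(y,\gamma(s))\le H(s)^{-1/2}$. Hence Lemma \ref{suff} applies with $\kappa(s)=C(1+s^2)$.
\end{proof}

\section{Proof of Theorem \ref{test}}

By \eqref{model},
\begin{equation}\label{omega}
\rho(x,y)\ge C_0^{-1/2}\big|\omega(|x|)-\omega(|y|)\big|,
\end{equation}
and the reverse inequality holds, with constant $C_0^{1/2}$, when $x$ and $y$ lie on a common ray from the origin. Since $m\le2$, the function $\omega$ maps $[0,\infty)$ onto itself.

For large $K$, the inequality $|y-x|_x\le1/K$ implies $|y-x|\le\frac12(1+|x|)$. Also $|b(x)|_x\le C(1+|x|)^{1-m/2}\le C(1+\rho(x))$. So Assumption \ref{A1} holds.

\begin{proof}[Proof of part (1)]
Suppose that the property fails, and take points $x_j$ as in Theorem \ref{geometric}(b). They tend to infinity, so $\Lambda(|x_j|)\ge j$ for large $j$. Define $H$ by $H(C_0^{-1/2}\omega(r))=\Lambda(r)$. With $s_j$ as in \eqref{hardy}, we have $C_0^{-1/2}\omega(|x_j|)\le\rho(x_j)\le s_j$, and so $H(s_j)\ge j$. Then \eqref{hardy} gives $\mathcal I<\infty$, a contradiction.
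\end{proof}

\begin{proof}[Proof of part (2)]
Fix a unit vector $e_1$ and a constant $C_1$. For $s=C_1\omega(r)$, set
\[
\gamma(s)=\tfrac32re_1,\qquad H(s)=\Lambda(r),\qquad\tilde\kappa(s)=\kappa(2r).
\]
If $C_1$ is large, then $\gamma$ is $1$-Lipschitz. The condition $\mathcal I<\infty$ is \eqref{tack}, and $s^2\tilde\kappa(s)/H(s)^2\to0$ by hypothesis.

The differences $\omega(2r)-\omega(\frac32r)$ and $\omega(\frac32r)-\omega(r)$ are bounded away from zero for $r\ge1$, while $H\to\infty$. By \eqref{omega}, for large $s$ the $\rho$-ball of radius $H(s)^{-1/2}$ about $\gamma(s)$ lies in $\{r\le|y|\le2r\}$. There $\alpha\le e^{-H(s)}$ and $\beta\ge-\tilde\kappa(s)$, so Lemma \ref{suff} applies.

The last assertion follows from \eqref{super} and $\omega(2r)\le C\omega(r)$.
\end{proof}

\section{Proof of Theorem \ref{radial}}

\begin{proof}[Proof of sufficiency]
Extend $h$ to a positive radial $C^2$ function on $\R^d$. Let $Q$ be the law of the diffusion with generator $L+a\nabla\log h\cdot\nabla$, started from a point $x$ with $|x|>r_0$. It is admissible, and
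\[
W(t)=\frac{h(Y(t))}{h(x)}\exp\Big(-\int_0^t\frac{(L+\beta)h}{h}(Y(s))\,ds\Big).
\]
So $W(t)\le h(Y(t))/h(x)$ until $|Y|$ hits $r_0$.

Under $Q$, the process $|Y|$ has scale measure $h^{-2}dS$ and speed measure $h^2d\mathfrak m$. By \eqref{feller} the scale measure is finite near infinity, so with positive probability $|Y|$ never hits $r_0$. The Green function $G(|x|,r)$ of $|Y|$ killed at $r_0$, taken with respect to the speed measure, is at most $\int_r^\infty h^{-2}dS$. Hence the integral of $1+\alpha h^{p-1}$ along the killed path has finite mean, by \eqref{feller}. It follows that $Q(\zeta<\infty,\,A(\zeta)<\infty)>0$.
\end{proof}

\begin{proof}[Proof of necessity]
Subtracting a positive constant from $\beta$ preserves the failure of the property, by Theorem \ref{general}, and strengthens the requirement $(L+\beta)h\ge0$. So we may assume $\beta\le0$. Then $(L+\beta)\varphi=0$ has a positive radial solution on $\R^d$, obtained from the Dirichlet problems in balls. The substitution $u=\varphi\tilde u$ replaces $(\beta,\alpha,dS,d\mathfrak m)$ by $(0,\alpha\varphi^{p-1},\varphi^{-2}dS,\varphi^2d\mathfrak m)$. The conditions on $h$ are unchanged when $h$ is replaced by $h/\varphi$. So we may assume $\beta=0$, and then $W=Z$.

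Use the coordinate $z=S(r)$ with $S(1)=0$, and put $z_\infty=S(\infty)$. We must find a positive convex function of $z$ that satisfies \eqref{feller}.

For $0<z<z_\infty$, let $T_z$ be the hitting time of $z$ by $S(|Y|)$, and let $\lambda^z(t)$ be the local time at $z$ relative to $\mathfrak m$. Under $\cP_0$, for $z<y<z_\infty$, the variable $\lambda^z(T_y)$ is independent of $\cF_{T_z}$ and exponential with mean $y-z$.

Let $Q=Q^*$ be given by \eqref{star} with $x=0$ and $T=1$. Then $T_z<\zeta$ a.s., and $Z(T_z)$ is bounded. Define
\[
g(z)=\exp E_Q\log Z(T_z)\in[1,\infty),\qquad w(z)=\sup_{z<y<z_\infty}\frac{(y-z)g(z)}{g(y)},
\]
\[
F(z)=E_Q\int_0^\zeta\big(1+\alpha(z)Z(t)^{p-1}\big)\,d\lambda^z(t).
\]
By the occupation formula and \eqref{starcost}, $\int_0^{z_\infty}F\,d\mathfrak m\le E_Q[\zeta+A(\zeta)]<\infty$. We claim that
\begin{equation}\label{claim}
\big(1+\alpha(z)g(z)^{p-1}\big)w(z)\le CF(z),
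\end{equation}
with $C$ depending only on $p$.

Fix $z$ with $F(z)<\infty$, and write $\mathcal G=\cF_{T_z}$. Put
\[
J=\inf_{T_z\le t<\zeta}\frac{Z(t)}{Z(T_z)}\le1,\qquad \Gamma=E_Q\big[J^{p-1}\lambda^z(\zeta)\mid\mathcal G\big].
\]
Since $1/Z$ is a nonnegative local $Q$-martingale, $Q(J<\varepsilon\mid\mathcal G)\le\varepsilon$. Hence $E_Q[\log(1/J)\mid\mathcal G]\le1$. Also $\Gamma>0$ a.s., and
\begin{equation}\label{Fz}
F(z)\ge E_Q\big[\big(1+\alpha(z)Z(T_z)^{p-1}\big)\Gamma\big].
\end{equation}

Let $y>z$ and $\Psi=\log(1+\lambda^z(T_y)/\Gamma)$. We have
\[
\Psi\le\log\big(1+J^{p-1}\lambda^z(\zeta)/\Gamma\big)+(p-1)\log(1/J),
\]
so $E_Q[\Psi\mid\mathcal G]\le\log2+p-1$. Under $\cP_0$ the density of $\lambda^z(T_y)$ is at most $1/(y-z)$, so $E_{\cP_0}[e^{-2\Psi}\mid\mathcal G]\le\Gamma/(y-z)$. The entropy inequality now gives
\[
\begin{aligned}
E_Q\Big[\log\frac{Z(T_y)}{Z(T_z)}\,\Big|\,\mathcal G\Big]
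&\ge-2E_Q[\Psi\mid\mathcal G]-\log E_{\cP_0}[e^{-2\Psi}\mid\mathcal G]\\
&\ge\log\frac{y-z}{\Gamma}-C .
\end{aligned}
\]
Taking expectations, and then the supremum over $y$, we get $w(z)\le C\exp E_Q\log\Gamma$. Applying Jensen's inequality to both terms in \eqref{Fz} proves \eqref{claim}.

Now define
\[
h(y)=\max\Big(1,\ \sup_{0<z<z_\infty}\frac{g(z)(y-z)}{w(z)}\Big),\qquad 0<y<z_\infty .
\]
This function is convex and nondecreasing, and $1\le h\le g$ by the definition of $w$. For $y>z$ we have $h(y)\ge h(z)\max(1,(y-z)/w(z))$. Therefore
\[
h(z)^2\int_z^{z_\infty}\frac{dy}{h(y)^2}\le2w(z).
\]
By \eqref{claim}, the integrand in \eqref{feller} is at most $CF$, so \eqref{feller} holds with $r_0=2$. Finally, replace $h$ by a smooth convex function within a factor $2$ of it. This changes the integral by at most a bounded factor.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

For $L=\frac12\Delta$ and $\beta\le0$, rescaling the barrier used in Section 2 gives the Keller--Osserman bound
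\begin{equation}\label{KO}
U(x,t)^{p-1}\le Cr^{-2}\sup_{|y-x|\le r}\frac1{\alpha(y)},\qquad r,t>0 .
\end{equation}

\begin{proof}[Proof of part (1)]
Choose $q$ with $2<q<1/(1-\theta)$, and orthonormal vectors $e_1,e_2$. Let $\alpha=e^{-V_0}$, where
\[
V_0(x)=\big((x\cdot e_2)^2+(1+|x|^2)^{-q\theta}\big)^{-1/(2\theta)} .
\]
The function $V_0^{-\theta}$ is Lipschitz, so $|\nabla V|\le|\nabla V_0|\le CV^{1+\theta}$. Since $V_0(se_1)=(1+s^2)^{q/2}$, condition (c) holds with $\gamma(s)=se_1$, and (b) holds with $x_j=j^{1/q}e_1$.

Fix $T$ and let $f=U(\cdot,T)$. Because $U_t\ge0$, the function $f$ is subharmonic. Applying \eqref{KO} with $r=1$ and with $r=\min(1,|x\cdot e_2|/2)$ gives
\begin{equation}\label{two}
\log f(x)\le C(1+|x|)^q,\qquad \log f(x)\le C\big(1+|x\cdot e_2|^{-1/\theta}\big).
\end{equation}

We use an argument of Domar \cite{D57}. For large $j$, the set $\{f\ge e^{j-1}\}$ lies in the slab $\{|x\cdot e_2|\le Cj^{-\theta}\}$. This slab occupies a fraction at most $C/R$ of any ball of radius $Rj^{-\theta}$. Suppose that $f(z)\ge e^j$ and that $f\le e^{j+1}$ on such a ball centered at $z$. Then the mean value inequality gives $1\le e^{-1}+Ce/R$, which is false for a large fixed $R$.

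So if $f$ were unbounded, we could find points $z_j$, for all large $j$, with $f(z_j)\ge e^j$ and $|z_{j+1}-z_j|\le Rj^{-\theta}$. Then $|z_j|=O(j^{1-\theta})$, and \eqref{two} would give $j=O(j^{q(1-\theta)})$, which is impossible. Hence $U$ is a bounded subsolution of the heat equation on $\R^d\times[0,T]$ with zero initial data, and so $U\equiv0$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $h_k(x)=\exp\big(k|x|^{2+\epsilon}/(2+\epsilon)\big)$. With $r=|x|$,
\[
\Delta h_k=\big(k^2r^{2+2\epsilon}+k(d+\epsilon)r^\epsilon\big)h_k ,
\]
so $(L+\beta)h_k\ge0$. Here $dS=r^{1-d}dr$ and $d\mathfrak m=2r^{d-1}dr$. The integral \eqref{feller}, with $h=h_k$ and $r_0=1$, is therefore at most
\[
\frac1k\int_1^\infty\big(1+\alpha h_k^{p-1}\big)r^{-1-\epsilon}\,dr .
\]
This is finite if $(p-1)k\le2+\epsilon$, and then the property fails by Theorem \ref{radial}.

If $(p-1)k>2+\epsilon$, choose $k'<k$ with $(p-1)k'>2+\epsilon$. Then $(L+\beta)h_{k'}\le Ch_{k'}$ on $\R^d$. By \eqref{KO} with $r=1$, we have $U/h_{k'}\to0$ as $|x|\to\infty$, uniformly in $t$. The maximum principle gives $U\le\eta e^{Ct}h_{k'}$ for every $\eta>0$, so $U\equiv0$.
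\end{proof}

\end{document}
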